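\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{Theorem}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }
\newcommand{\heading}[1]{\par\bigskip\noindent{\bfseries\large #1}\par\nobreak\smallskip}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Om}{\Omega^{\bullet}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
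\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dR}{dR}

\title{Primitives of closed forms and the Hodge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arinkin, C\u ald\u araru and Hablicsek showed that, for a smooth scheme of
dimension less than the characteristic, liftability modulo $p^2$ and formality
of the de Rham complex are equivalent to a first order splitting of the algebra
of differential operators, and to the triviality of a line bundle on a derived
intersection.

We give a short proof of their theorem, which includes a proof of the
Deligne--Illusie theorem and of its converse. Each condition amounts to the
existence of a certain flat bundle in which closed one-forms have primitives.
The lifting is then the ring of pairs formed by a function $f$ and a primitive
of $-f^{p-1}df$.
\end{abstract}

\section*{Introduction}

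Let $k$ be a perfect field of characteristic $p>0$, let $X$ be a smooth
$k$-scheme of finite type, and let $F:X\to X'$ be its relative Frobenius. The
algebraic proof of the Hodge theorem rests on the following result of Deligne
and Illusie~\cite{DelIll}.

\begin{Theorem}
\label{thm:DI}
Suppose that $p>\dim X$. Then $X$ has a flat lifting to $W_2(k)$ exactly when
$F_*\Om_X$ is formal, that is, isomorphic in the derived category $\D(X')$ to
the sum of its shifted cohomology sheaves.
\end{Theorem}

\para
Arinkin, C\u ald\u araru and Hablicsek~\cite{ACH} found a geometric setting for
this statement. The crystalline differential operators on $X$ form an Azumaya
algebra $D$ on $T^*X'$, and the module $F_*\cO_X$ splits it along the zero
section. The zero section together with this module defines an embedding of
Azumaya spaces
\[ h:X'\longrightarrow (T^*X',D). \]
Their first theorem recovers the de Rham complex from $h$.

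\begin{Theorem}
\label{thm:compare}
In $\D(X')$ one has
$F_*\Om_X\cong h^!h_*\cO_{X'}\cong(h^*h_*\cO_{X'})^\vee$, by natural
isomorphisms.
\end{Theorem}

\para
Let $W$ be the derived self-intersection of the zero section of $T^*X'$. Each of
the two projections $W\to X'$ provides a splitting of $D|_W$, and the two
splittings differ by a line bundle $\sL$ on $W$. Our purpose is to give a
simpler proof of the main theorem of~\cite{ACH}, stated next, which contains
Theorem~\ref{thm:DI}. The hypothesis in~\cite{ACH} is $p>\dim X$; we allow
equality, as Deligne and Illusie also do for their theorem.

\begin{Theorem}
\label{thm:main}
If $p\ge\dim X$, each of the conditions below implies all the others.
\begin{itemize}
\item[(1)] $X$ has a flat lifting to $W_2(k)$.
\item[(2)] The restriction of $D$ to the first infinitesimal neighborhood of the
  zero section is split.
\item[(3)] $\cO_{X'}$ extends to a vector bundle on the first infinitesimal
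  neighborhood of $h$.
\item[(4)] $\sL\cong\cO_W$.
\item[(5)] The object $F_*\Om_X$ of $\D(X')$ is formal.
\end{itemize}
\end{Theorem}

\para \textbf{The method.}
The Poincar\'e lemma fails in characteristic $p$ because $f^{p-1}df$ need not
have a primitive. Suppose that we can repair it in degree one, by finding an
extension of flat bundles
\[ 0\to\cO_X\to H\to F^*\Omega^1_{X'}\to 0 \]
such that every closed one-form on $X$ locally has a primitive in $H$, unique up
to a $p$-th power. We call $H$ an \emph{integrating extension}. Then
\begin{equation}
\label{eq:lift}
A=\{(f,u)\in\cO_X\times H \ :\ f^{p-1}df+\nabla u=0\},
\end{equation}
with the operations of Witt vectors of length two, is a lifting of $\cO_X$. In
the other direction, a lifting yields $H$ by generators and relations.

The same object governs the other conditions. The dual of $H$ is the bundle
required in (2) and (3). The powers of the extension class of $H$ decompose the
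de Rham complex, and the degree one part of any decomposition is the class of an
integrating extension. Lastly, (4) and (5) are equivalent because a
decomposition supplies a nowhere vanishing section of $\sL$.

\para \textbf{Other proofs.}
In~\cite{ACH} the link with (1) is imported from~\cite{DelIll}, where it is
obtained by identifying the gerbe of liftings with the gerbe of splittings of
$\tau^{\le1}F_*\Om_X$. The remaining implications use Azumaya versions of the
formality theorems of~\cite{AriCal,ACH2}. Ogus and Vologodsky~\cite{OguVol}
relate liftings to splittings of $D$ through a crystal of Frobenius liftings and
another comparison of gerbes. The recent treatments~\cite{Bha,Ter} use the de
Rham stack and animated rings.

These works have wider aims, which we do not pursue; in particular we do not
treat the general twisted intersections or the twisted de Rham complexes
of~\cite{ACH}. For Theorem~\ref{thm:main} itself we need no gerbes, \v Cech
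cocycles, crystalline site, stacks or formality theorems. Apart from standard
algebra, our inputs are the Cartier isomorphism and the facts about $D$ that are
needed to state the theorem.

\para \textbf{Remark.}
Several ingredients come from earlier work. The flat bundle attached to a
lifting occurs in~\cite[(1.4.1)]{OguVol}, where it is built from the torsor of
Frobenius liftings. The presentation of its underlying module, and the argument
that $\cO_X$ embeds in it, are those of the total $p$-differentials of Dupuy,
Katz, Rabinoff and Zureick-Brown~\cite{DKRZ}; see also~\cite{Sai}. The
expression $f^{p-1}df+dg$ on Witt vectors goes back to Serre~\cite{Ser}. The
closest precedents we know for~\eqref{eq:lift} are Zdanowicz's lifting of a
Frobenius split ring~\cite{Zda} and the description of liftings by extensions of
modules in~\cite{DFL}; see also~\cite{Sri} for the converse part of
Theorem~\ref{thm:DI}. The passage from degree one to degrees less than $p$ by
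products is Deligne and Illusie's, and Theorem~\ref{thm:compare} is proved
essentially as in~\cite{ACH}.

The simplification comes from three observations: the connection can be written
directly on the generators of $H$; formula~\eqref{eq:lift} returns a lifting
globally and without choices; and the triviality of $\sL$ can be tested on its
underlying complex.

\para
Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:intersection} proves Theorem~\ref{thm:compare} and the
equivalence of (4) and (5). Section~\ref{sec:extensions} introduces integrating
extensions and compares them with (1), (2) and (3).
Section~\ref{sec:application} relates them to (5) and finishes the proof.

\section{Background on differential operators in characteristic $p$}
\label{sec:background}

\para
Since $F$ is a homeomorphism, we regard all sheaves as living on one topological
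space and omit $F_*$. We write $\cO=\cO_X$ and $\Om=F_*\Om_X$. As $k$ is
perfect, $\cO'=\cO_{X'}$ is the subsheaf of $p$-th powers in $\cO$, and
$f\mapsto f^p$ is a ring isomorphism $\cO\to\cO'$. Put $\Omega'=\Omega^1_{X'}$,
with universal derivation $d'$ and dual $T'$. Unmarked tensor products are over
$\cO'$, over which $\cO$ is locally free of finite rank.

Given local \'etale coordinates $x_1,\dots,x_n$ on $X$, we write
$\del_i=\del/\del x_i$, and we let $\xi_1,\dots,\xi_n$ be the basis of $T'$ dual
to $d'(x_1^p),\dots,d'(x_n^p)$.

Derived categories are formed from all sheaves of modules. This does not change
the meaning of (5), since the bounded derived category of coherent sheaves
embeds fully faithfully.

\para
\label{par:cartier}
Cartier's theorem~\cite[Theorem 7.2]{Kat} gives an isomorphism of graded
$\cO'$-algebras
\[ C^{-1}:\bigoplus_q\wedge^q\Omega'\xrightarrow{\ \sim\ }\bigoplus_q\cH^q(\Om),
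\qquad d'(f^p)\mapsto[f^{p-1}df]. \]
For a closed one-form $\omega$ we have the classical formula
\begin{equation}
\label{eq:cartier}
\langle\xi_i,C[\omega]\rangle=-\del_i^{\,p-1}\langle\del_i,\omega\rangle.
\end{equation}
Indeed, both sides are $\cO'$-linear in $\omega$, both vanish on exact forms
because $\del_i^p$ kills $\cO$, and they agree on $x_j^{p-1}dx_j$ because
$(p-1)!=-1$.

\para
Let $D$ be the sheaf of crystalline differential operators, so that a $D$-module
$M$ is an $\cO$-module with a flat connection. The Spencer complex
$P_\bullet=D\otimes_\cO\wedge^\bullet T_X$ is a finite locally free resolution
of the $D$-module $\cO$. It identifies the de Rham complex of $M$ as
\begin{equation}
\label{eq:spencer}
\dR(M)=\sHom_D(P_\bullet,M)=\mathbf{R}\sHom_D(\cO,M).
\end{equation}

\para
\label{par:azumaya}
Let $S=\Sym T'$ be the algebra of functions on $T^*X'$, and let $I=T'S$ be the
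ideal of the zero section. We quote from~\cite[\S\S1.3, 2.2]{BMR} that $D$ is an
Azumaya algebra with center $S$, where $\xi_i\in S$ is the operator $\del_i^p$,
and that the action on $\cO$ gives
\[ D_0:=D/ID\xrightarrow{\ \sim\ }\sEnd_{\cO'}(\cO). \]
By Morita theory, $V\mapsto F^*V=\cO\otimes V$, with the connection $d\otimes1$,
is an equivalence from $\cO'$-modules to $D_0$-modules. Its inverse is the exact
functor $m^*=\sHom_{D_0}(\cO,-)$.

\section{The twisted self-intersection of the zero section}
\label{sec:intersection}

In this section and the next the dimension of $X$ is arbitrary.

\para
Sheaves on the Azumaya space $(T^*X',D)$ are $D$-modules. The direct image along
$h$ and its two adjoints are
\[ h_*V=F^*V,\qquad h^*M=m^*(D_0\Lotimes_DM),\qquad
h^!M=\mathbf{R}\sHom_D(\cO,M). \]

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We have $h_*\cO'=\cO$, so the first isomorphism is~\eqref{eq:spencer}. For the
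second, $h^*\cO$ is the bounded complex of vector bundles
$m^*(P_\bullet/IP_\bullet)$, and Morita equivalence gives
\[ \sHom_D(P_\bullet,\cO)=\sHom_{D_0}(P_\bullet/IP_\bullet,\cO)
=\sHom_{\cO'}(h^*\cO,\cO').\qedhere \]
\end{proof}

\para
Let $K=S\otimes\wedge^\bullet T'$ be the Koszul dg algebra resolving
$\cO'=S/I$. The structure sheaf of $W$ is
\[ \cO_W=\cO'\otimes_SK=\bigoplus_q\wedge^qT'[q], \]
with zero differential, and $D|_W=D_0\otimes\cO_W$. The factors $\cO'$ and $K$
correspond to the two projections $W\to X'$. Pulling back the splitting module
$\cO$ along them gives
\[ E_1=\cO\otimes\cO_W,\qquad E_2=\cO_W\Lotimes_K\cO, \]
and by definition $\sL=\sHom_{D|_W}(E_1,E_2)=m^*E_2$. This is a line bundle,
meaning that it is locally quasi-isomorphic to $\cO_W$: if $\cO$ is free of rank
$r$ over $\cO'$, then $\sL^{\oplus r}\cong E_2\cong\cO_W^{\oplus r}$.

As a complex of $D_0$-modules, $E_2$ is
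$\cO'\Lotimes_S\cO=D_0\Lotimes_D\cO$. Hence the complex of $\cO'$-modules
underlying $\sL$ is $h^*\cO$, and Theorem~\ref{thm:compare} gives
\begin{equation}
\label{eq:underlying}
\sL\cong(\Om)^\vee\quad\text{in }\D(X').
\end{equation}

\begin{Proposition}
\label{prop:line}
The following are equivalent.
\begin{itemize}
\item[(a)] $\sL\cong\cO_W$ as line bundles on $W$.
\item[(b)] $\Om$ is formal.
\item[(c)] There is a map $\Om\to\cO'$ in $\D(X')$ which is an isomorphism on
  $\cH^0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $\cO_W$ has zero differential, (a) implies (b) by~\eqref{eq:underlying}.
Projection to the degree zero summand shows that (b) implies (c).

Assume (c). The cohomology sheaves of $\Om$ are locally free, so the dual map
$\cO'\to\sL$ is also an isomorphism on $\cH^0$. Extension of scalars is left
adjoint to restriction, so this map extends to a map $\cO_W\to\sL$ in the
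derived category of $\cO_W$-modules. In a local trivialization of $\sL$ it is
multiplication by a unit of $\cH^0(\cO_W)=\cO'$. It is therefore an isomorphism.
\end{proof}

\para \textbf{Remark.}
The equivalence of (b) and (c) is due to Ishizuka and
Yoshikawa~\cite[Theorem A]{IshYos}, who prove it with the de Rham stack. Related
arguments of Bhatt, Petrov and Vologodsky are discussed in~\cite{Pet2}.

\section{Integrating extensions}
\label{sec:extensions}

\para \textbf{Definition.}
\label{par:def}
Consider an exact sequence of $D$-modules
\begin{equation}
\label{eq:H}
0\to\cO\to H\to F^*\Omega'\to0.
\end{equation}
We regard $\Omega^1_X$ as a subsheaf of $\Omega^1_X\otimes_\cO H$. The long
exact sequence of de Rham cohomology sheaves begins
\[ 0\to\cO'\to\cH^0(\dR(H))\to\Omega'\xrightarrow{\ \beta_H\ }\cH^1(\Om)
\to\cH^1(\dR(H)), \]
where $\beta_H(\eta)=[\nabla u]$ for any $u\in H$ lifting $1\otimes\eta$. We say
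that $H$ is \emph{integrating} if $\beta_H$ is an isomorphism. By exactness this
means two things:
\begin{itemize}
\item[(i)] every closed one-form on $X$ is locally $\nabla u$ for some $u\in H$;
\item[(ii)] the kernel of $\nabla$ on $H$ is $\cO'$.
\end{itemize}

\heading{Liftings modulo $p^2$}

\para
Put $\sigma(x,y)=(x^p+y^p-(x+y)^p)/p\in\mathbb{Z}[x,y]$. For an
$\mathbb{F}_p$-algebra $R$, the ring $W_2(R)$ is $R\times R$ with the operations
\begin{equation}
\label{eq:witt}
\begin{aligned}
(f,u)+(g,v)&=(f+g,\ u+v+\sigma(f,g)),\\
(f,u)\cdot(g,v)&=(fg,\ f^pv+g^pu),
\end{aligned}
\end{equation}
and $p\cdot(f,u)=(0,f^p)$. For $f\in\cO$ let $\gamma(f)=f^{p-1}df$. This form is
closed, and direct differentiation gives
\begin{equation}
\label{eq:gamma}
\begin{aligned}
\gamma(f+g)&=\gamma(f)+\gamma(g)-d\sigma(f,g),\\
\gamma(fg)&=f^p\gamma(g)+g^p\gamma(f).
\end{aligned}
\end{equation}
Both directions of the next result come from the match between these two pairs
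of formulas.

\begin{Proposition}
\label{prop:lift}
$X$ has a flat lifting to $W_2(k)$ if and only if it has an integrating
extension.
\end{Proposition}

\begin{proof}
Let $H$ be an integrating extension. Formulas~\eqref{eq:witt} make
$\cO\times H$ a sheaf of commutative rings containing $W_2(\cO)$. Indeed,
locally $H$ has an $\cO$-basis $1,u_1,\dots,u_n$, and then $\cO\times H$ is a
subring of the Witt vectors of the polynomial ring $\cO[u_1,\dots,u_n]$. Define
\[ \Delta:\cO\times H\to\Omega^1_X\otimes_\cO H,\qquad
\Delta(f,u)=\gamma(f)+\nabla u. \]
By~\eqref{eq:gamma}, this map is additive and satisfies
\[ \Delta\bigl((f,u)\cdot(g,v)\bigr)=f^p\Delta(g,v)+g^p\Delta(f,u). \]
It also vanishes on $W_2(k)$, so $A=\ker\Delta$ is a sheaf of
$W_2(k)$-algebras.

The projection $A\to\cO$ is surjective by~(i). By~(ii) its kernel consists of
the pairs $(0,f^p)$. Since $p\cdot(f,u)=(0,f^p)$, we find that $A/pA=\cO$ and
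that multiplication by $p$ is a bijection $A/pA\to pA$. The latter says that $A$
is flat over $W_2(k)$. A square zero extension of a scheme by a quasi-coherent
ideal is a scheme~\cite[More on Morphisms, Thickenings]{Stacks}, so $(X,A)$ is a
flat lifting of $X$.

Conversely, let $\tO$ be the structure sheaf of a flat lifting, and write
$a\mapsto\bar a$ for reduction modulo $p$. Let $H$ be the sheaf of $\cO$-modules
generated by a symbol $\one$ and by symbols $\delta a$, one for each local
section $a$ of $\tO$, with the relations
\begin{equation}
\label{eq:relations}
\begin{aligned}
\delta(a+b)&=\delta a+\delta b+\sigma(\bar a,\bar b)\,\one,\\
\delta(ab)&=\bar a^p\,\delta b+\bar b^p\,\delta a.
\end{aligned}
\end{equation}
On the free module on these symbols define a connection by
\[ \nabla\one=0,\qquad\nabla(\delta a)=-\gamma(\bar a)\,\one. \]
It is flat because $\gamma(\bar a)$ is closed. By~\eqref{eq:gamma} it kills the
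difference of the two sides of each relation, so it descends to $H$.

Modulo $\one$ the map $\delta$ is additive. It therefore kills $p\tO$, and
$\delta a$ depends only on $\bar a^p\in\cO'$. The relations then say exactly
that $\bar a^p\mapsto\delta a$ is a derivation of $\cO'$. Every derivation kills
the perfect field $k$, so $H/\cO\one=F^*\Omega'$, with $\delta a$ mapping to the
horizontal section $1\otimes d'(\bar a^p)$.

It remains to see that $\cO\to H$, $f\mapsto f\one$, is injective. The lifting
is smooth over $W_2(k)$, so locally there is a ring endomorphism $\varphi$ of
$\tO$ lifting $f\mapsto f^p$. By flatness $\varphi(a)=a^p+p\,\rho(a)$ for a
unique $\rho(a)\in\cO$. Additivity and multiplicativity of $\varphi$ say that
$\one\mapsto1$, $\delta a\mapsto\rho(a)$ respects~\eqref{eq:relations}. This
gives a local $\cO$-linear left inverse to $\cO\to H$.

Thus $H$ is an extension~\eqref{eq:H}, and
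$\beta_H(d'(\bar a^p))=-[\gamma(\bar a)]$. In other words $\beta_H=-C^{-1}$,
which is an isomorphism.
\end{proof}

\heading{First order splittings}

\para
\label{par:first}
Put $S_1=S/I^2=\cO'\oplus T'$ and $D_1=D/I^2D$. Condition (2) of
Theorem~\ref{thm:main} says that $D_1\cong\sEnd_{S_1}(N)$ for a locally free
$S_1$-module $N$ of finite rank. Condition (3) says that there is a
$D_1$-module $N$, locally free over $S_1$, such that $N/IN$ is isomorphic to the
$D$-module $h_*\cO'=\cO$.

\begin{Proposition}
\label{prop:split}
Each of the conditions (2) and (3) holds if and only if $X$ has an integrating
extension.
\end{Proposition}

\begin{proof}
If $N$ is as in (3), then $D_1\to\sEnd_{S_1}(N)$ is a map of vector bundles over
$S_1$ which is bijective modulo $I$, hence bijective. If $N$ is as in (2), then
$N/IN$ splits $D_0$, so it is $F^*L$ for a line bundle $L$ on $X'$, and
$N\otimes L^{-1}$ is as in (3). Thus (2) and (3) are equivalent.

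An $S_1$-module $N$ with $N/IN\cong\cO$ is locally free exactly when
multiplication $\cO\otimes T'\to IN$ is bijective. So (3) asks for an extension
of $D$-modules
\begin{equation}
\label{eq:N}
0\to F^*T'\to N\to\cO\to0
\end{equation}
for which the map
\[ \mu:F^*T'\to F^*T',\qquad f\otimes\xi\mapsto\xi\cdot\tilde f
\qquad(\tilde f\in N\text{ any lift of }f) \]
is bijective. Here $I$ kills both ends of~\eqref{eq:N}, so $\mu$ is well defined
and $I^2N=0$ holds automatically.

The extensions~\eqref{eq:N} are the $\cO$-linear duals of the
extensions~\eqref{eq:H}. It therefore suffices to show that, for
$N=\sHom_\cO(H,\cO)$, the map $\mu$ is bijective exactly when $\beta_H$ is.
Locally choose $u_j\in H$ lifting $1\otimes d'(x_j^p)$, and put
$\omega_j=\nabla u_j$. Let $e_0,e_1,\dots,e_n$ be the basis of $N$ dual to
$1,u_1,\dots,u_n$. Then $e_j=1\otimes\xi_j$ is horizontal for $j\ge1$, while
$e_0$ lifts $1$ and satisfies
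$\del_ie_0=-\sum_j\langle\del_i,\omega_j\rangle e_j$. By~\eqref{eq:cartier},
\[ \mu(e_i)=\del_i^{\,p}e_0
=-\sum_j\bigl(\del_i^{\,p-1}\langle\del_i,\omega_j\rangle\bigr)e_j
=\sum_j\langle\xi_i,C[\omega_j]\rangle\,e_j. \]
The matrix of $\mu$ is thus the transpose of the matrix of $C\circ\beta_H$.
Their common determinant is a unit in $\cO$ exactly when it is a unit in $\cO'$.
\end{proof}

\section{Application to the de Rham complex}
\label{sec:application}

The last comparison is an instance of the adjunction between $h_*$ and $h^!$.

\begin{Lemma}
\label{lem:class}
$X$ has an integrating extension if and only if there is a map
$\theta:\Omega'[-1]\to\Om$ in $\D(X')$ which is an isomorphism on $\cH^1$.
\end{Lemma}

\begin{proof}
Extensions~\eqref{eq:H} are classified by
\[ \Ext^1_D(h_*\Omega',\cO)=\Hom_{\D(X')}(\Omega',h^!\cO[1])
=\Hom_{\D(X')}(\Omega',\Om[1]). \]
The class of $H$ corresponds to the composite
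$\Omega'\to\dR(F^*\Omega')\to\Om[1]$ of the inclusion of horizontal sections
with the boundary map of~\eqref{eq:H}. On cohomology sheaves this composite
induces $\beta_H$, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:lift} and~\ref{prop:split} and Lemma~\ref{lem:class},
each of (1), (2) and (3) is equivalent to the existence of $\theta$. By
Proposition~\ref{prop:line}, (4) is equivalent to (5). If $\Om$ is formal, the
inclusion of its degree one summand provides $\theta$.

Suppose finally that $\theta$ exists. Following Deligne and Illusie, consider
its powers
\[ (\Omega')^{\otimes q}[-q]\xrightarrow{\ \theta^{\otimes q}\ }
(\Om)^{\otimes q}\xrightarrow{\ \wedge\ }\Om, \]
the zeroth power being the inclusion of $\cO'$. The tensor products agree with
the derived ones, since all terms are locally free. By the multiplicativity
in~(\ref{par:cartier}), the induced map on $\cH^q$ is the projection
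$(\Omega')^{\otimes q}\to\wedge^q\Omega'$ followed by an isomorphism. For $q<p$
this projection has a section, namely antisymmetrization divided by $q!$.
Composing with these sections gives a map
\[ \bigoplus_{q<p}\wedge^q\Omega'[-q]\longrightarrow\Om \]
which is an isomorphism on $\cH^q$ for all $q<p$. If $p>\dim X$ this proves (5).

If $p=\dim X$, it shows that $\tau^{<p}\Om$ is formal. The obstruction to
extending the projection $\tau^{<p}\Om\to\cO'$ to $\Om$ lies in
\[ \Ext^{p+1}_{\cO'}(\wedge^p\Omega',\cO')=H^{p+1}(X',\wedge^pT'), \]
which vanishes because $X'$ is noetherian of dimension $p$. So condition (c) of
Proposition~\ref{prop:line} holds, and (5) follows.
\end{proof}

\para \textbf{Remark.}
The last section of~\cite{ACH} lists two more equivalent conditions, and both
are covered above. One is the vanishing of the class in $H^2(X',T')$ of the
two-extension
\[ 0\to\cO'\to\cO\xrightarrow{\ d\ }\Omega^1_{X,\mathrm{closed}}
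\xrightarrow{\ C\ }\Omega'\to0. \]
This says that $\tau^{\le1}\Om\to\Omega'[-1]$ has a section, that is, that
$\theta$ exists. The other is that $h$ splits to first order. Such a splitting
consists of a retraction of the first infinitesimal neighborhood onto $X'$,
which the bundle projection supplies, and a module $N$ as in condition (3).

\para \textbf{Remark.}
The bound on the dimension was used only to pass from $\theta$ to (5). In every
dimension we have proved
\[ (1)\Leftrightarrow(2)\Leftrightarrow(3)\Leftarrow(4)\Leftrightarrow(5). \]
The bound cannot be relaxed. Petrov~\cite{Pet1} constructs liftable smooth
projective varieties of dimension $p+1$ whose Hodge-to-de Rham spectral sequence
does not degenerate at the first page, and for these (4) and (5) fail.

\end{document}
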